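\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathrm{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Db}{\mathbf{D}^b(\operatorname{coh}(X))}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dv}{div}

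\title{A parity condition and exceptional collections on Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alexeev and Orlov: every Burniat
surface with $K_X^2=6$ has an exceptional collection of six line bundles
which generates a category independent of the surface, and whose
complement has zero Hochschild homology and Grothendieck group $\bZ_2^6$.
The six bundles satisfy a linear parity condition. This condition gives
a vanishing statement for $H^1$, and all the Ext groups of the collection
then follow from Riemann--Roch.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the paper \cite{AO}, which followed the work of B\"ohning, Graf von
Bothmer, and Sosna on the Godeaux surface \cite{BBS}, Alexeev and Orlov
found two exceptional collections of line bundles,
$\Upsilon=(L_1,\dots,L_5,L_6)$ and $\Upsilon'=(L_1,\dots,L_5,L_6')$, on
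every Burniat surface $X$ with $K_X^2=6$. Each consists of blocks of
sizes $2+3+1$ and has a formal DG algebra of endomorphisms. In the
resulting decomposition
$$
\Db=\langle\cD,\cA\rangle,
$$
the category $\cD$ generated by the collection does not depend on $X$,
while $\HH_*(\cA)=0$ and $K_0(\cA)\cong\bZ_2^6$.

Their proof first puts coordinates on $\Pic X$ by restricting to elliptic
curves. It then shows, one divisor at a time, that sixteen divisors are
not effective. A separate computation, based on a result of Mendes Lopes
and Pardini \cite{MP} about torsion line bundles, finds the remaining
$\Ext^1$ groups. Later, Coughlan \cite{Co} gave a formula for the direct
images of line bundles under an abelian cover. He combined it with a
computer search through torsion twists to find exceptional collections on
these and other surfaces. Alexeev \cite{Al} described all effective
classes on $X$, and Cho \cite{Cho} gave an algorithm for the cohomology
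of any line bundle; both build on the coordinates of \cite{AO}. With each
of these methods, one verifies a collection by testing its differences
individually.

In this paper we prove the whole theorem, for the same two collections,
by treating all the differences at once. The surface $X$ is a
$\bZ_2^2$-cover of $Y=\Bl_3\bP^2$, ramified along a hexagon of curves
$E_i$ and six more curves $F_i$. Our observation is that each $L_j$ is
given by a divisor $\sum(a_iE_i+b_iF_i)$ with
$$
a_{i-1}+a_i+b_i\equiv0\pmod 2\qquad\text{for all } i\in\bZ/6 .
$$
Being linear, this condition passes to differences. A one-line
intersection computation then shows that the direct image on $Y$ of every
difference is a sum of duals of nef line bundles. This leads to
$\Ext^1=0$ for all pairs of bundles, in both directions, and
Riemann--Roch does the rest. The argument needs no description of
$\Pic X$, no restrictions to elliptic curves, and no base loci.

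The bundles themselves are taken from \cite{AO}. Computing cohomology
through eigensheaves on $Y$ is the method of Pardini \cite{Pa} and
Coughlan \cite{Co}. What is new, to our knowledge, is the parity condition
and the vanishing it implies (Proposition~\ref{prop:van}). The complete
statement is Theorem~\ref{thm:main}.

\smallskip
The ground field $\kk$ is algebraically closed, and
$\operatorname{char}\kk\ne2$. The classical invariants of $X$ that we
quote are also used in \cite{AO}. Since the usual references work over
$\bC$, Section~\ref{sec:remarks} verifies them over $\kk$; a reader
interested in complex surfaces can omit it.

\section{Ramification curves on Burniat surfaces}\label{sec:curves}

Let $Y$ be the blowup of $\bP^2$ at three noncollinear points. Its
$(-1)$-curves form a hexagon $\bar E_i$, $i\in\bZ/6$. Their classes $e_i$
generate $\Pic Y\cong\bZ^4$ and the cone of curves. One has
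$$
e_i^2=-1,\qquad e_ie_{i\pm1}=1,\qquad e_ie_j=0\ \text{ otherwise},
\qquad -K_Y=\sum e_i .
$$
The three rulings of $Y$ and its two contractions to $\bP^2$ are given by
$$
f_i=e_{i+1}+e_{i+2}=f_{i+3},\qquad
h_1=e_2+e_3+e_4,\qquad h_2=e_5+e_0+e_1 .
$$
The class $f_i$ has degree $1$ on $e_i$ and $e_{i+3}$, the class $h_1$ on
$e_1,e_3,e_5$, and the class $h_2$ on $e_0,e_2,e_4$. Their other degrees
on the hexagon are $0$.

Choose six distinct smooth curves $\bar F_i\in|f_i|$, $i\in\bZ/6$, no
three through one point, and put
$$
\bar\Delta_i=\bar E_i+\bar E_{i+3}+\bar F_{i-1}+\bar F_{i+2}
=\bar\Delta_{i+3}.
$$
A {\sf Burniat surface} with $K_X^2=6$ is the smooth cover
$\pi\colon X\to Y$ with group $G=\bZ_2^2$ and branch divisors
$\bar\Delta_0,\bar\Delta_1,\bar\Delta_2$; see \cite{Pe,Pa}.

\begin{notation}
We write $\pi^*\bar E_i=2E_i$, $\pi^*\bar F_i=2F_i$,
$\pi^*\bar\Delta_i=2\Delta_i$, and $Z=\sum E_i$. For a divisor
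$D=\sum(a_iE_i+b_iF_i)$ we put $\bar D=\sum(a_ie_i+b_if_i)\in\Pic Y$.
The names used in \cite{AO} are
\begin{align*}
(E_0,\dots,E_5)&=(A_0,C_3,B_0,A_3,C_0,B_3),\\
(F_0,\dots,F_5)&=(C_1,B_2,A_1,C_2,B_1,A_2).
\end{align*}
\end{notation}

The following properties of $X$ are standard.

\smallskip
(1) By construction, $\kk(X)$ has a basis $1,w_0,w_1,w_2$ over $\kk(Y)$
of eigenfunctions for the four characters of $G$, and $\dv w_i$ differs
from $\Delta_i+\Delta_{i+1}$ by the pullback of a divisor on $Y$.

\smallskip
(2) The total branch divisor has class $\sum(e_i+f_i)=-3K_Y$. By the
Hurwitz formula, $2K_X\sim\pi^*(-K_Y)\sim2Z$, so $K_X$ is ample. For $D$
as above, $D^2=\bar D^2$ and $K_XD=-K_Y\bar D$.

\smallskip
(3) $H^1(\cO_X)=H^2(\cO_X)=0$. Hence
$\chi(\cO_X(D))=1+\frac12\bar D(\bar D+K_Y)$.

\smallskip
(4) $\Pic X\cong\bZ^4\oplus\bZ_2^6$ \cite{Pe},
$\CH_0(X)\cong\bZ$ \cite{IM}, and $H^0(\Omega_X^1)=0$. We use this only
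to find the invariants of $\cA$.

\begin{definition}
A divisor $D=\sum(a_iE_i+b_iF_i)$ is {\sf balanced} if $a_{i-1}+a_i+b_i$
is even for every $i\in\bZ/6$.
\end{definition}

Balanced divisors form a group, which contains $Z$. Each $\Delta_j$
contains exactly one of the three curves $E_{i-1},E_i,F_i$, so the
divisors $\Delta_j+\Delta_{j+1}$ are balanced too.

The splitting in the next lemma is a case of the direct image formula of
\cite{Co}. We prove it directly.

\begin{lemma}\label{lem:push}
Let $D$ be balanced. Then $\pi_*\cO_X(D)$ is a direct sum of four line
bundles $\cO_Y(-N)$. For each of them one has
$$
2N=\bar S-\bar D\quad\text{in }\Pic Y,
$$
where $S$ is a balanced divisor with all coefficients in $\{0,1\}$.
\end{lemma}

\begin{proof}
As $D$ is $G$-invariant, the subsheaf $\pi_*\cO_X(D)$ of $\kk(X)$ is the
sum of its intersections with the eigenspaces $\kk(Y)w$, where
$w=1,w_0,w_1,w_2$. By (1) we can write $D+\dv w=S-\pi^*N$, where $S$ is a
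sum of distinct ramification curves. Modulo $2$, the divisor $S$ equals
$D$ or $D+\Delta_i+\Delta_{i+1}$, so it is balanced.

For $\varphi\in\kk(Y)^*$, the function $\varphi w$ is a local section of
$\cO_X(D)$ when $S+\pi^*(\dv\varphi-N)\ge0$. A pullback has even
coefficients along the components of $S$, so this is equivalent to
$\dv\varphi\ge N$. Thus the summand is $\cO_Y(-N)$. Applying $\pi_*$ to
$D\sim S-\pi^*N$ gives $2\bar D=2\bar S-4N$.
\end{proof}

\section{Nef divisors on $\Bl_3\bP^2$}

We need one elementary fact about cohomology on $Y$. The generators of
the nef semigroup that appear in its proof are also listed in \cite{Al}.

\begin{lemma}\label{lem:nef}
If $N\in\Pic Y$ is nef, then $H^1(\cO_Y(-N))=0$ unless $N=mf_i$ for some
$i$ and some $m\ge2$.
\end{lemma}

\begin{proof}
As $H^1(\cO_Y)=0$, we may assume that $N\ne0$. Put $n_i=Ne_i\ge0$. The
relations $f_i=f_{i+3}$ give $n_1-n_4=n_3-n_0=n_5-n_2$. Call this number
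$t$. Shifting the indices by one if necessary, we have $t\ge0$. Then
$$
N=th_1+n_0f_0+n_4f_1+n_2f_2,
$$
because both sides have the same degrees on the hexagon. So $N$ is the
class of a sum $C$ of distinct irreducible members of
$|h_1|,|f_0|,|f_1|,|f_2|$. Two such curves meet unless they belong to the
same ruling. Apart from the stated exception, $C$ is therefore reduced
and connected, and the sequence $0\to\cO_Y(-C)\to\cO_Y\to\cO_C\to0$ gives
the vanishing.
\end{proof}

The parity condition is a source of nef classes.

\begin{lemma}\label{lem:key}
Let $S=\sum(a_iE_i+b_iF_i)$ be balanced, with $a_i,b_i\in\{0,1\}$. Then
$b_i=|a_{i-1}-a_i|$ and
\begin{equation}\label{eq:key}
\bar Se_i=2\max(0,\,a_{i-1}-a_i)+a_{i+1}+b_{i+3}. \tag{$*$}
\end{equation}
In particular, $0\le\bar Se_i\le4$ for all $i$.
\end{lemma}

\begin{proof}
The formula for $b_i$ restates the parity condition. Substitute it into
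$\bar Se_i=(a_{i-1}-a_i+b_i)+a_{i+1}+b_{i+3}$.
\end{proof}

\section{Balanced divisors and exceptional collections}

The first case of the following proposition handles the whole collection
$\Upsilon$. The second is needed only for $L_6'$.

\begin{proposition}\label{prop:van}
Let $D$ be balanced. Then $H^1(\cO_X(D))=0$ in each of the following
cases:
\begin{enumerate}
\item[(a)] $|\bar De_i|\le1$ for all $i$, and $\chi(\cO_X(D))\ge0$;
\item[(b)] $\bar De_i\ge1$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ and $S=\sum(a_iE_i+b_iF_i)$ be as in Lemma~\ref{lem:push}. Since
$\pi$ is finite, it is enough to prove that $H^1(\cO_Y(-N))=0$.

\smallskip
(a) By Lemma~\ref{lem:key}, the even number $2Ne_i=\bar Se_i-\bar De_i$
is at least $-1$. Hence $N$ is nef. By Lemma~\ref{lem:nef} and a shift of
indices, it remains to exclude $N=mf_0$ with $m\ge2$.

In that case $\bar Se_i=2m+\bar De_i\ge3$ for $i=0,3$. By \eqref{eq:key},
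this forces $a_5=a_2=1$ and $a_0=a_3=0$. Then
$$
1\ge\bar De_1=\bar Se_1=a_2+b_4=1+a_4,
$$
so $a_4=0$. In the same way $a_1=0$. Now \eqref{eq:key} shows that
$\bar S$ has degrees $(3,1,1,3,1,1)$ on $e_0,\dots,e_5$. Thus $m=2$ and
$\bar D$ has degrees $(-1,1,1,-1,1,1)$, that is, $\bar D=e_0+e_3$. But
then $\chi(\cO_X(D))=-1$, contrary to the hypothesis.

\smallskip
(b) By Serre duality on $Y$, we may replace $N$ by $N'=-K_Y-N$. The even
number $2N'e_i=2-\bar Se_i+\bar De_i$ is at least $-1$, so $N'$ is nef.
Again it remains to exclude $N'=mf_0$. Write
$$
2N'=\bar S'+(\bar D+K_Y),
$$
where $S'$ is the sum of the ramification curves not in $S$. The first
term is effective and the second is nef. If $N'=mf_0$, both therefore
have degree $0$ on $f_0=e_1+e_2$. For the second term this gives
$\bar De_1=1$. For the first it shows that $S$ contains
$E_0,F_1,F_2,F_4$. Hence $(a_0,a_1,a_2)=(1,0,1)$, and $\bar Se_1=4$ by
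\eqref{eq:key}. Then $2N'e_1=-1$, which is absurd.
\end{proof}

Put $L_j=\cO_X(R_j)$ and $L_6'=\cO_X(R_6')$, with the divisors of
Table~\ref{tab:R}. These are the divisors of \cite[Remark~4.4]{AO},
written in our notation. Modulo $2$, each of $R_1,\dots,R_5$ is an arc
$E_p+\dots+E_{q-1}$ of the hexagon plus $F_p+F_q$. So $R_1,\dots,R_6$ are
balanced.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|}
\hline
& divisor & $\bar R_j$ & $d_j=K_XR_j$\\
\hline
$R_1$ & $E_2+E_3+E_4+F_2-F_5$ & $h_1$ & 3\\
$R_2$ & $E_5+E_0+E_1+F_5-F_2$ & $h_2$ & 3\\
\hline
$R_3$ & $F_0+F_2-E_0-E_1$ & $f_0$ & 2\\
$R_4$ & $F_4+F_0-E_4-E_5$ & $f_1$ & 2\\
$R_5$ & $F_2+F_4-E_2-E_3$ & $f_2$ & 2\\
\hline
$R_6$ & $0$ & $0$ & 0\\
\hline
$R_6'$ & $Z-K_X$ & & 0\\
\hline
\end{tabular}
\medskip
\caption{The divisors of Alexeev and Orlov}
\label{tab:R}
\end{table}

\begin{theorem}\label{thm:ext}
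For $j\ne l$ one has
$$
\Hom(L_j,L_l)=\Ext^1(L_j,L_l)=0,\qquad
\dim\Ext^2(L_j,L_l)=\max(0,\,d_j-d_l),
$$
and this remains true with $L_6'$ in place of $L_6$. In particular,
$\Upsilon$ and $\Upsilon'$ are exceptional collections, made of blocks of
$2$, $3$ and $1$ mutually orthogonal bundles.
\end{theorem}

\begin{proof}
Every line bundle on $X$ is exceptional, by (3). Let $D=R_l-R_j$. Up to
sign, $\bar D$ is of one of the forms $h_1-h_2$, $f-f'$, $h-f$, $f$, $h$,
whose squares are $-2,-2,-1,0,1$. Thus $D^2=|d_j-d_l|-2$, and
Riemann--Roch gives
$$
\chi(\cO_X(D))=\max(0,\,d_j-d_l).
$$
The divisor $D$ is balanced. Also $|\bar De_i|\le1$, since $\bar R_j$ and
$\bar R_l$ have degrees $0$ or $1$ on the hexagon. So $H^1(\cO_X(D))=0$
by Proposition~\ref{prop:van}(a). If $d_j\le d_l$, then
$h^0+h^2=\chi=0$. If $d_j>d_l$, then $K_XD<0$, so $h^0=0$ and $h^2=\chi$.

By (2), $2R_6'\sim0$. Replacing $L_6$ by $L_6'$ therefore changes no
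degree and no Euler characteristic, and only the vanishing of $\Ext^1$
has to be proved again. For $j\le5$, Serre duality gives
$$
\Ext^1(L_6',L_j)^*\cong H^1(\cO_X(Z-R_j)),\qquad
\Ext^1(L_j,L_6')^*\cong H^1(\cO_X(Z+R_j)).
$$
The divisors $Z\pm R_j$ are balanced, and $\bar Ze_i=1$. Moreover
$\chi(\cO_X(Z-R_j))=\chi(L_6',L_j)=0$. So the first group vanishes by
Proposition~\ref{prop:van}(a), and the second by
Proposition~\ref{prop:van}(b).
\end{proof}

The remaining deductions are formal and follow \cite{AO}, except that a
standard truncation replaces their use of minimal $A_\infty$-models. Fix
one of the two collections, and let $\cD\subset\Db$ be the triangulated
subcategory it generates. Choose injective resolutions $I_j$ of the six
bundles, and let $\cB=\bigoplus_{j,l}\Hom^\bullet(I_j,I_l)$ be the DG
algebra of endomorphisms. A subcategory generated by an exceptional
collection is admissible \cite{Bo}. It is equivalent to the category of
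perfect modules over the DG algebra of endomorphisms, which depends only
on the quasi-isomorphism class of that algebra \cite{BK,Ke}.

Let $B$ be the graded path algebra of the quiver with vertices
$1,\dots,6$ and $\max(0,d_j-d_l)$ arrows of degree $2$ from $j$ to $l$,
modulo all paths of length two. This algebra does not depend on $X$.

\begin{proposition}\label{prop:formal}
The DG algebra $\cB$ is quasi-isomorphic to $B$ with the zero
differential. Hence $\cB$ is formal and $\cD\cong\Perf(B)$.
\end{proposition}

\begin{proof}
Let $Q\subset\cB^0$ be the span of the six identity maps. By
Theorem~\ref{thm:ext}, $H^*(\cB)=Q\oplus H^2(\cB)$. Choose a decomposition
of $Q$-bimodules $\cB^2=\partial\cB^1\oplus V\oplus U$ in which
$\partial\cB^1\oplus V$ is the space of cocycles. The complex
$J=U\oplus\cB^{\ge3}$ is acyclic, and it contains every product of two
elements of degree at least $2$. So $\cB'=Q\oplus V\oplus J$ is a DG
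subalgebra with DG ideal $J$, and both maps
$$
\cB\longleftarrow\cB'\longrightarrow\cB'/J=Q\oplus V
$$
are quasi-isomorphisms. In the last algebra $V\cdot V=0$, so it is $B$ by
Theorem~\ref{thm:ext}.
\end{proof}

\begin{theorem}[Alexeev--Orlov]\label{thm:main}
Let $X$ be any Burniat surface with $K_X^2=6$. Each of $\Upsilon$,
$\Upsilon'$ is an exceptional collection of maximal length, with blocks
of sizes $2+3+1$ and a formal DG algebra of endomorphisms. It gives a
semiorthogonal decomposition
$$
\Db=\langle\cD,\cA\rangle
$$
in which $\cD\cong\Perf(B)$ is independent of $X$, $\HH_*(\cA)=0$, and
$K_0(\cA)\cong\bZ_2^6$.
\end{theorem}

\begin{proof}
Only the invariants of $\cA$ and the maximality are left. Both $K_0$ and
$\HH_*$ are additive in semiorthogonal decompositions \cite{Ke,Ku}, so
$$
K_0(X)\cong\bZ^6\oplus K_0(\cA),\qquad
\HH_*(X)\cong\kk^6\oplus\HH_*(\cA).
$$
On a smooth projective surface, the map
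$(\operatorname{rk},\det)\colon K_0(X)\to\bZ\oplus\Pic X$ is onto, and its
kernel is the image of $\CH_0(X)$ \cite[Chapter~15]{Fu}. A point has
$\chi=1$, so by (4) the map $(\operatorname{rk},\det,\chi)$ identifies
$K_0(X)$ with $\bZ\oplus\Pic X\oplus\bZ\cong\bZ^6\oplus\bZ_2^6$. Hence
$K_0(\cA)\cong\bZ_2^6$, and no exceptional collection has more than six
terms.

As $(\dim X)!=2$ is invertible in $\kk$, one has
$\HH_*(X)\cong\bigoplus_{p,q}H^q(\Omega^p_X)$ \cite{Ye}. The terms with
$p\ne q$ vanish by (3), (4) and Serre duality, and
$h^1(\Omega_X^1)=-\chi(\Omega_X^1)=10\chi(\cO_X)-K_X^2=4$. So $\HH_*(X)$
has dimension $6$, and $\HH_*(\cA)=0$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

We first check that the classical facts (3) and (4) hold whenever
$\operatorname{char}\kk\ne2$. Lemmas~\ref{lem:push} and~\ref{lem:nef} do
not depend on them. The use of rational quotients below is the method
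that Inose and Mizukami \cite{IM} applied to zero-cycles.

\begin{proof}[Proof of {\rm(3)} and {\rm(4)}]
The divisor $\bar\Delta_i+\bar\Delta_{i+1}$ has class $4f_{i-1}+2f_i$. So
$\pi_*\cO_X$ is the sum of $\cO_Y$ and the three bundles
$\cO_Y(-2f_{i-1}-f_i)$. The latter have $\chi=0$, and $h^1=0$ by
Lemma~\ref{lem:nef}. This proves (3). It follows that $\Pic X$ is finitely
generated and $b_1(X)=0$. Noether's formula gives $b_2(X)=4$. Since
$\Pic X$ contains $\pi^*\Pic Y$, its rank is $4$.

Let $g\in G$ be an involution. Then $X/g$ is a double cover of $Y$
branched along some $\bar\Delta_i+\bar\Delta_{i+1}$. This divisor consists
of two sections $\bar F_i,\bar F_{i+3}$ of the ruling $|f_{i-1}|$ and of
components of fibers, so $X/g$ is rational. Blowing up the isolated fixed
points of $g$, we get a double cover $p\colon\widetilde X\to W$ of a
smooth rational surface.

Let $M$ stand for any of three groups: zero-cycles of degree $0$ modulo
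rational equivalence, $\Tors\Pic$, or $H^0(\Omega^1)$. Then
$M(X)=M(\widetilde X)$ and $M(W)=0$. For $x\in M(X)$ one has
$x+gx=p^*p_*x=0$, where for forms $p_*$ is the trace. Thus all three
involutions act as $-1$. Their product is the identity, so $2M(X)=0$. The
first group is generated by images of Jacobians of curves, and the third
is a $\kk$-vector space. Both are $2$-divisible, hence zero. We also see
that $\Tors\Pic X$ is killed by $2$ and lies in $(\Pic X)^G$.

It remains to find the order of $\Tors\Pic X$. The group $G$ fixes the
point $E_0\cap E_1$. Given an invariant line bundle $L$, normalize the
isomorphisms $g^*L\cong L$ to be the identity at that point. This
linearizes $L$, and an eigenvector among its rational sections has an
invariant divisor. Invariant divisors modulo pullbacks form the group
$\bZ_2^{12}$ spanned by the ramification curves. The principal invariant
divisors are those of eigenfunctions, and by (1) they give a subgroup of
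order $4$ in it. So $\pi^*\Pic Y$ has index $2^{10}$ in $(\Pic X)^G$. The
homomorphism
$$
\tfrac12\pi_*\colon(\Pic X)^G\to\Pic Y,\qquad D\mapsto\bar D,
$$
is onto. It takes $\pi^*\Pic Y$ isomorphically to $2\Pic Y$, which has
index $2^4$. Its kernel therefore has order $2^6$. As $\Pic Y$ is torsion
free, this kernel is $\Tors\Pic X$.
\end{proof}

The same count explains the choice of torsion twists in $\Upsilon$. Let
$\Lambda\subset\Pic X$ be the group of classes of balanced divisors.
Modulo $2$ there are $2^6$ balanced divisors, so $\Lambda$ contains
$\pi^*\Pic Y$ with index $2^6/4=2^4$. The map $\Lambda\to\Pic Y$ is onto,
because the classes $\bar R_j$ generate $\Pic Y$. Hence it is an
isomorphism, and
$$
\Pic X=\Lambda\oplus\Tors\Pic X .
$$
Every line bundle on $Y$ thus has exactly one balanced lift to $X$. Up to
the order within blocks, $\Upsilon$ is the balanced lift, read backwards,
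of the three-block collection
$\big(\cO_Y;\ \cO_Y(f_0),\cO_Y(f_1),\cO_Y(f_2);\
\cO_Y(h_1),\cO_Y(h_2)\big)$ of Karpov and Nogin \cite{KN}.

\end{document}
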